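\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bu}{{\bf u}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Local Ergodicity of Dyson Brownian Motion\\ and Contraction of Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Erd\H os, Schlein and Yau that, for
every $\beta\ge1$ and under rough a priori bounds on the particles, the
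energy-averaged local statistics of Dyson Brownian motion reach equilibrium by time
$N^{-\zeta}$. We couple the process to a stationary copy and use two pathwise
inequalities. The first shows that the gaps of the two copies are close on average
over time. The second shows that the $\ell^1$ distance between the gap sequences
never increases. No entropy, functional inequality or parabolic regularity is used,
and the entropy hypothesis of the original theorem is removed.
\end{abstract}

\section{Introduction}

Bulk universality is the assertion that, on the scale of the mean spacing, the
eigenvalues of a large random matrix have a law determined by the symmetry class of
the matrix. For Wigner matrices the standard proof has three parts (see \cite{EY}).

\begin{description}
\item[\it Step 1: A priori bounds.] A local semicircle law places the eigenvalues
near their classical locations.
\item[\it Step 2: Local ergodicity.] Given these bounds, the Dyson Brownian motion
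(DBM) \cite{Dy} brings the local statistics to equilibrium in a time $N^{-\zeta}$.
\item[\it Step 3: Comparison.] The small Gaussian component added in Step 2 is removed.
\end{description}

This paper concerns Step 2. For general $\beta\ge1$ it is the main theorem of
Erd\H os, Schlein and Yau \cite[Theorem 2.1]{ESY}. Their proof builds an auxiliary
Gibbs measure with improved convexity and an associated dynamics, the local
relaxation flow. It combines a relative entropy estimate, a logarithmic Sobolev
inequality, and a refinement of the Bakry--\'Emery computation, which has to be
justified at the collision hyperplanes. The simpler versions in \cite{ESYY} and
\cite[Chapter 14]{EY} keep these analytic tools. They also start from a mean square
bound on the particle locations, which is stronger than the $\ell^1$ bound assumed
in \cite{ESY}.

A second method, due to Bourgade, Erd\H os, Yau and Yin \cite{BEYY}, runs two copies
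of the DBM with the same noise. Their difference solves a parabolic equation with
singular random coefficients. The equation has been analyzed by H\"older regularity
and homogenization \cite{BEYY,LY,LSY} and by the method of characteristics \cite{B}.
These works obtain single gap and fixed energy statistics, which we do not, and they
rely on local laws or rigidity at small scales. More recently, Bourgade and Huang
\cite{BH} characterized the limiting point process by its loop equations for rational
$\beta$. This gives a route to universality without dynamics; its proof goes through
the solution of a system of Calogero--Moser--Sutherland type.

In this paper we use the coupling of \cite{BEYY}, but we need no regularity theory
for the parabolic equation. Its energy inequality already compares the gaps of the
two copies at most times. The passage to a prescribed time is then made by a
contraction property of the gaps. Each of these facts takes a few lines of calculus.
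Apart from the well-posedness and the invariant measure of the DBM, everything we use
is proved below.

The ingredients have precedents. Energy estimates for the coupled equation are
standard, see e.g.\ \cite{LSY}. The idea of controlling gaps by the nearest neighbor
terms of a dissipation comes from \cite{ESY}; a static counterpart appears in
\cite{EHL}. The order preserving structure of the gap dynamics is due to Tsai
\cite{T}, who used it, together with a balance law for sums of gap differences, to
solve the infinite particle equation. Lemma \ref{lm:contr} is the corresponding
$\ell^1$ contraction, in the spirit of \cite{CT}. The two equilibrium bounds we need
come from the loop equation \cite{J}, and the second is a crude form of an estimate
of Bourgade, Mody and Pain \cite{BMP}. Our contribution is to show that these
elementary facts, with an energy adapted to the $\ell^1$ hypothesis, suffice for the
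whole theorem.

\section{Statement of Main Results}

\subsection{Local ergodicity of Dyson Brownian motion}

Fix $\beta\ge1$. On $\Sigma_N:=\{\bx\in\R^N: x_1<\dots<x_N\}$ consider the
probability measure
\[
 \mu(\rd\bx)=Z^{-1}e^{-N\cH(\bx)}\rd\bx,\qquad
 \cH(\bx)=\frac\beta4\sum_i x_i^2-\frac\beta N\sum_{i<j}\log(x_j-x_i),
\]
and the DBM
\begin{equation}\label{sde}
 \rd x_i=\frac{\rd B_i}{\sqrt N}
 +\Big[-\frac\beta4x_i+\frac\beta{2N}\sum_{j\ne i}\frac1{x_i-x_j}\Big]\rd t,
 \qquad 1\le i\le N,
\end{equation}
with independent standard Brownian motions $B_i$. As in \cite{ESY}, the following
classical facts are part of the setup. From every point of $\Sigma_N$, equation
\eqref{sde} has a unique strong solution, this solution stays in $\Sigma_N$ for all
time, and $\mu$ is invariant (see \cite{RS} and \cite[Section 4.3]{AGZ}).

Let $f_t\mu$ be the law of $\bx(t)$, so that $f_t$ solves the forward equation of
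\eqref{sde}. We write $p^{(k)}_{t,N}$ and $p^{(k)}_{\mu,N}$ for the $k$-point
marginal densities of $f_t\mu$ and $\mu$, after symmetrizing these measures on
$\R^N$. Let $\varrho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and define
$\gamma_j\in[-2,2]$ by $\int_{-2}^{\gamma_j}\varrho_{sc}=j/N$. The number of
particles in an interval $I$ is denoted by $\cN_I$.

\begin{theorem}[Local ergodicity]\label{thm:main}
Let $\fa,\fb,\fc>0$, and assume the following for all large $N$.
\begin{description}
\item[Assumption 1.] $\displaystyle
 \sup_{t\ge0}\,N\,\E\Big[\frac1N\sum_j|x_j(t)-\gamma_j|\Big]^2\le N^{-2\fa}$.
\item[Assumption 2.] $\displaystyle
 \sup_{t\ge0}\,\P\Big(\max_j|x_j(t)-\gamma_j|\ge N^{-\fb}\Big)\le\exp(-N^{\fc})$.
\item[Assumption 3.] Given a compact interval $I_0\subset(-2,2)$, $\sigma>0$ and
$n\in\mathbb N$, there is a constant $C_n=C_n(I_0,\sigma)$ such that
\[
 \sup_{t\ge0}\,\P\big(\cN_I(\bx(t))\ge KN|I|\big)\le C_nK^{-n}
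\]
for all $K\ge1$ and all intervals $I\subset I_0$ with $|I|\ge N^{-1+\sigma}$.
\end{description}
Let $0<\zeta<2\fa$, $|E|<2$ and $0<b<2-|E|$. Then for every $k\ge1$ and every
continuous $O:\R^k\to\R$ with compact support,
\begin{equation}\label{main}
 \int_{E-b}^{E+b}\frac{\rd E'}{2b}\int_{\R^k}\rd\alpha\,
 \frac{O(\alpha)}{\varrho_{sc}(E)^k}\,
 \big(p^{(k)}_{t,N}-p^{(k)}_{\mu,N}\big)
 \Big(E'+\frac{\alpha_1}{N\varrho_{sc}(E)},\dots,
      E'+\frac{\alpha_k}{N\varrho_{sc}(E)}\Big)\longrightarrow0
\end{equation}
as $N\to\infty$, uniformly in $t\ge N^{-\zeta}$.
\end{theorem}

Assumptions 1--3 are those of \cite[Theorem 2.1]{ESY}. That theorem assumes in
addition that $\int f_0\log f_0\,\rd\mu\le CN^m$, and concludes \eqref{main} at
$t=N^{-\zeta}$ for some $\zeta=\zeta(\fa,\fb)>0$. It is therefore contained in Theorem
\ref{thm:main}. The range $\zeta<2\fa$ agrees with the one found in \cite{ESYY} under
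the mean square hypothesis. The application to Wigner matrices in \cite{ESY} uses
only the statement of the theorem. It is unchanged, and we do not revisit Steps 1 and 3.

\medskip
\noindent{\it Convention.} Constants $C$ are independent of $N$ and $t$, and $N$ is
always large. We write $|A|$ for the Lebesgue measure of $A\subset\R$, and $\E^\mu$
for the expectation over $\by\sim\mu$.

\subsection{Two estimates in equilibrium}

We need to know that under $\mu$ large holes occupy little space and large clusters
are rare. For $\eta>0$ and $\by\in\Sigma_N$ put
\[
 H_\eta(\by):=\big\{E\in[-2,2]:\ \min_j|y_j-E|\ge\eta\big\}.
\]

\begin{lemma}\label{lm:eq}
For $\eta\ge1/N$ we have
\begin{equation}\label{hole}
 \E^\mu|H_\eta|\le C(N\eta)^{-1/2}.
\end{equation}
For $k\ge1$, $L\ge1$ and $|E|\le2$ we have
\begin{equation}\label{cluster}
 \E^\mu\big(\cN_{[E-L/N,\,E+L/N]}\big)^k\le C_{k,L}.
\end{equation}
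\end{lemma}

Both bounds follow from one integration by parts, given in Section \ref{sec:loop}.
The dynamical argument is in Section \ref{sec:coupling}, and Section \ref{sec:corr}
passes from gaps to correlation functions.

\section{Coupling and Contraction Estimates}\label{sec:coupling}

Let $\by(t)$ solve \eqref{sde} with the same Brownian motions as $\bx(t)$, with
$\by(0)\sim\mu$ independent of $\bx(0)$ and of the noise. Then $\by(t)\sim\mu$ for
all $t$. The noise cancels in $\bu:=\bx-\by$, so $\bu$ is $C^1$ in time and
\begin{equation}\label{u}
 \dot u_i=-\frac\beta4u_i+\sum_{j\ne i}c_{ij}(u_j-u_i),\qquad
 c_{ij}:=\frac{\beta}{2N(x_i-x_j)(y_i-y_j)}=c_{ji}>0 .
\end{equation}
For $1\le i\le N-1$ denote the gaps and their differences by
\[
 g_i:=x_{i+1}-x_i,\qquad h_i:=y_{i+1}-y_i,\qquad v_i:=g_i-h_i=u_{i+1}-u_i,
\]
and set $V:=\sum_i|v_i|$. The gaps of either copy add up to about $4$. Thus
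$V\ll1$ means that a typical difference $v_i$ is much smaller than $1/N$.

\begin{theorem}[Relaxation of gaps]\label{thm:gap}
Suppose that Assumptions 1 and 2 hold. Let $0<\zeta<2\fa$ and
$\kappa:=\min\{(2\fa-\zeta)/12,\ \fb\}$. Then
\[
 \sup_{t\ge N^{-\zeta}}\E\min\{V(t),1\}\le CN^{-\kappa}.
\]
\end{theorem}

The proof rests on two lemmas, both of which hold path by path.

\begin{lemma}[Contraction]\label{lm:contr}
The function $t\mapsto V(t)$ is nonincreasing.
\end{lemma}

\begin{proof}
Writing each $u_j-u_i$ in \eqref{u} as a telescoping sum gives
\[
 \dot u_i=-\frac\beta4u_i+\sum_{l=1}^{N-1}P_{il}v_l,\qquad
 P_{il}:=\begin{cases}\ \ \,\sum_{j>l}c_{ij},& i\le l,\\[2pt]
                       -\sum_{j\le l}c_{ij},& i>l.\end{cases}
\]
Both configurations are ordered, so $c_{ij}$ increases as $i$ approaches $j$ from
either side. Hence, for fixed $l$, the sequence $i\mapsto P_{il}$ is positive and
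increasing on $\{i\le l\}$, and negative and increasing on $\{i>l\}$. With
$A_{il}:=P_{i+1,l}-P_{il}$ we obtain
\[
 \dot v_i=-\frac\beta4v_i+\sum_lA_{il}v_l,\qquad
 A_{il}\ge0\ \ (i\ne l),\qquad \sum_{i=1}^{N-1}A_{il}=P_{Nl}-P_{1l}\le0 .
\]
In particular ${\rm sgn}(v_i)A_{il}v_l\le A_{il}|v_l|$ for all $i,l$, with equality
if $i=l$. The function $V$ is locally Lipschitz, and for almost every $t$,
\[
 \dot V=\sum_i{\rm sgn}(v_i)\dot v_i\le\sum_l|v_l|\sum_iA_{il}\le0. \qedhere
\]
\end{proof}

The second lemma bounds the relative deficits $\theta_i:=(1-g_i/h_i)_+\in[0,1]$ of
the gaps, on average over the index and over time.

\begin{lemma}[Dissipation]\label{lm:diss}
We have $\|\bu(t)\|_2\le e^{-\beta t/4}\|\bu(0)\|_2$, and for every $\tau>0$,
\begin{equation}\label{diss}
 \frac1{N\tau}\int_0^\tau\sum_i\theta_i(s)^2\,\rd s\le\frac{4\|\bu(0)\|_1}{\sqrt{N\tau}} .
\end{equation}
\end{lemma}

\begin{proof}
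Let $\phi$ be a convex $C^1$ function with minimum at $0$. By \eqref{u} and the
symmetry of $c_{ij}$,
\begin{equation}\label{energy}
 -\frac{\rd}{\rd t}\sum_i\phi(u_i)=\frac\beta4\sum_iu_i\phi'(u_i)
 +\sum_{i<j}c_{ij}(u_j-u_i)\big(\phi'(u_j)-\phi'(u_i)\big),
\end{equation}
and every term on the right is nonnegative. The choice $\phi(w)=w^2$ proves the first
claim.

Next, for $\lambda>0$, take
\[
 \phi_\lambda(w):=\begin{cases}w^2/2,&|w|\le\lambda,\\
                  \lambda|w|-\lambda^2/2,&|w|>\lambda.\end{cases}
\]
Then $0\le\phi_\lambda(w)\le\lambda|w|$. Also $\phi_\lambda(w)/\lambda\to|w|$ as
$\lambda\to0$, so \eqref{energy} shows that $\|\bu(t)\|_1$ is nonincreasing.

If $|u_i|\le\lambda$ and $|u_{i+1}|\le\lambda$, the pair $(i,i+1)$ contributes
\[
 \frac\beta{2N}\,\frac{(g_i-h_i)^2}{g_ih_i}\ \ge\ \frac{\theta_i^2}{2N}
\]
to \eqref{energy}. At any time there are at most $2\|\bu(0)\|_1/\lambda$ other
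indices $i$, and for these we use $\theta_i\le1$. Integrating in time,
\[
 \int_0^\tau\sum_i\theta_i^2\,\rd s
 \le2N\sum_i\phi_\lambda(u_i(0))+\frac{2\tau}\lambda\|\bu(0)\|_1
 \le2\Big(N\lambda+\frac\tau\lambda\Big)\|\bu(0)\|_1 .
\]
Setting $\lambda=\sqrt{\tau/N}$ gives \eqref{diss}.
\end{proof}

The first claim of Lemma \ref{lm:diss} implies that, for fixed $N$, the measure
$f_t\mu$ converges weakly to $\mu$ as $t\to\infty$. Consequently,
\begin{equation}\label{inherit}
 \text{each of Assumptions 1--3, if it holds for $\bx$, also holds for $\by$.}
\end{equation}
For Assumption 1 this is Fatou's lemma. For the other two, the boundary of each event
lies in finitely many hyperplanes and so has $\mu$-measure zero.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $\tau:=N^{-\zeta}$ and $\e:=N^{-\fa}\tau^{-1/2}\le1$. Assumption 1 and
\eqref{inherit} give $\E\|\bu(0)\|_1\le2N^{1/2-\fa}$. By \eqref{diss} and the Schwarz
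inequality,
\begin{equation}\label{theta}
 \frac1\tau\int_0^\tau\E\sum_i\theta_i(s)\,\rd s\le N\sqrt{8\e}.
\end{equation}
Since $|v_i|=v_i+2h_i\theta_i$, for any $\eta\ge1/N$ we have
\[
 V=u_N-u_1+2\sum_ih_i\theta_i
 \le u_N-u_1+4\eta\sum_i\theta_i+2\sum_i(h_i-2\eta)_+ .
\]
The last sum is the measure of the set of points in $[y_1,y_N]$ at distance at least
$\eta$ from every $y_j$.

Fix a time $s$. By Assumption 2 and \eqref{inherit}, outside an event of probability
$2\exp(-N^\fc)$, all $x_j(s)$ and $y_j(s)$ are within $N^{-\fb}$ of
$\gamma_j\in[-2,2]$. In that case
\[
 V(s)\le4\eta\sum_i\theta_i(s)+2|H_\eta(\by(s))|+8N^{-\fb}.
\]
For $t\ge\tau$, Lemma \ref{lm:contr}, \eqref{theta} and \eqref{hole} now yield
\[
 \E\min\{V(t),1\}\le\frac1\tau\int_0^\tau\E\min\{V(s),1\}\,\rd s
 \le C\Big[N\eta\sqrt\e+(N\eta)^{-1/2}+N^{-\fb}\Big].
\]
Choose $N\eta=\e^{-1/3}$. The first two terms then equal
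$\e^{1/6}=N^{-(2\fa-\zeta)/12}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:corr}

For $O:\R^k\to\R$, $\bx\in\Sigma_N$ and $r\in\R$ define
\[
 \Phi_O(\bx,r):=\sum_{i_1,\dots,i_k\ {\rm distinct}}
 O\big(N(x_{i_1}-r),\dots,N(x_{i_k}-r)\big).
\]
Let $J:=[E-b,E+b]$ and
\[
 \cD_t(O):=\E\int_J\big[\Phi_O(\bx(t),r)-\Phi_O(\by(t),r)\big]\rd r .
\]
By the definition of the marginals, the expression in \eqref{main} equals
\[
 \frac1{2b}\,\frac{N^k(N-k)!}{N!}\,\cD_t(\widetilde O),\qquad
 \widetilde O(\alpha):=O(\varrho_{sc}(E)\alpha).
\]
It therefore suffices to show that $\sup_{t\ge N^{-\zeta}}|\cD_t(O)|\to0$ for every
continuous $O$ with compact support. We begin with a deterministic estimate.

\begin{lemma}\label{lm:det}
Let $O$ be Lipschitz and supported in $[-L,L]^k$, $L\ge1$. For $\bx,\by\in\Sigma_N$
let $V$ be as in Section \ref{sec:coupling} and let $\delta:=\max_i|x_i-y_i|$. Suppose
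that, whenever ${\rm dist}(r,J)\le\delta$, each of the two configurations has at most
$M$ points in $I_r:=[r-2L/N,\,r+2L/N]$. Then
\[
 \Big|\int_J\big[\Phi_O(\bx,r)-\Phi_O(\by,r)\big]\rd r\Big|
 \le CM^k\big(\min\{V,1\}+\delta\big),
\]
where $C$ depends only on $O$, $k$ and $L$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{sup}
 |\Phi_O(\bx,r)|+|\Phi_O(\by,r)|\le CM^k\qquad\text{if }{\rm dist}(r,J)\le\delta ,
\end{equation}
so we may assume $V\le1$. Let $T:\R\to\R$ be the continuous increasing map with
$T(y_i)=x_i$ that is affine on each $[y_i,y_{i+1}]$ and has slope one outside
$[y_1,y_N]$. Then
\[
 \sup_r|T(r)-r|=\delta,\qquad \int_\R|T'-1|=V .
\]
We replace $J$ by $T(J)$, change variables, and then replace $T'$ by $1$. By
\eqref{sup} this gives
\begin{equation}\label{change}
 \Big|\int_J\Phi_O(\bx,r)\,\rd r-\int_J\Phi_O(\bx,T(r))\,\rd r\Big|
 \le CM^k(\delta+V).
\end{equation}
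Set $\Delta(r):=N\int_{I_r}|T'-1|$, so that $\int_\R\Delta=4LV$. We claim that
\begin{equation}\label{point}
 |\Phi_O(\bx,T(r))-\Phi_O(\by,r)|\le CM^k\Delta(r),\qquad r\in J .
\end{equation}
If $\Delta(r)\ge L$, this follows from \eqref{sup}. If $\Delta(r)<L$, then both
endpoints of $T(I_r)$ are at distance more than $L/N$ from $T(r)$. As $T$ is
increasing, an index $i$ with $y_i\notin I_r$ contributes to neither sum in
\eqref{point}. There are at most $M$ other indices, and each of them satisfies
\[
 \big|N(x_i-T(r))-N(y_i-r)\big|=N\Big|\int_r^{y_i}(T'-1)\Big|\le\Delta(r).
\]
Since $O$ is Lipschitz, \eqref{point} follows. Integrating it over $J$ and adding
\eqref{change} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1: Lipschitz test functions.} Let $O$ be as in Lemma \ref{lm:det}. Fix a
compact interval $I_0\subset(-2,2)$ containing $J$ in its interior, and fix
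$\sigma\in(0,1)$ with $2k\sigma<\kappa$. Choose at most $CN$ intervals of length
$N^{-1+\sigma}$ in $I_0$ such that every subinterval of $I_0$ of length $4L/N$ lies in
one of them. Apply Assumption 3 to each, with $K=N^\sigma$ and $n\sigma\ge k+2$.
Together with Assumption 2 and \eqref{inherit}, this shows that at any given time $t$,
outside an event of probability $CN^{-k-1}$, the hypothesis of Lemma \ref{lm:det}
holds with $M=N^{2\sigma}$ and $\delta\le2N^{-\fb}$. On the exceptional event we use
$|\Phi_O|\le CN^k$. By Theorem \ref{thm:gap},
\[
 \sup_{t\ge N^{-\zeta}}|\cD_t(O)|\le CN^{2k\sigma-\kappa}+CN^{-1}\longrightarrow0 .
\]

{\it Step 2: Continuous test functions.} Let $O$ be continuous with compact support.
Fix a compactly supported Lipschitz function $\chi$, $0\le\chi\le1$, that equals $1$
on a neighborhood of the support of $O$. For each $\e>0$, mollification gives a
compactly supported Lipschitz function $O_\e$ with $|O-O_\e|\le\e\chi$. Then
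\[
 |\cD_t(O)|\le|\cD_t(O_\e)|+\e|\cD_t(\chi)|
 +2\e\int_J\E^\mu\Phi_\chi(\by,r)\,\rd r .
\]
By Step 1, the first two terms tend to zero uniformly in $t\ge N^{-\zeta}$. By
\eqref{cluster}, the third is at most $C\e$, with $C$ independent of $N$ and $\e$.
Let $N\to\infty$ and then $\e\to0$.
\end{proof}

\section{Loop equation and proof of Lemma \ref{lm:eq}}\label{sec:loop}

For $z\in\mathbb C$ and $\by\in\Sigma_N$ write $\xi_j:=(y_j-z)^{-1}$ and
$m:=N^{-1}\sum_j\xi_j$. The identities $y_j\xi_j=1+z\xi_j$ and
$(\xi_j-\xi_i)/(y_j-y_i)=-\xi_i\xi_j$ give
\[
 \sum_j\xi_j\,\partial_j(N\cH)
 =\frac{\beta N^2}2(1+zm)+\beta\sum_{i<j}\xi_i\xi_j
 =\frac{\beta N^2}2(m^2+zm+1)-\frac\beta2\sum_j\xi_j^2 .
\]
Let $F:\Sigma_N\to\mathbb C$ be bounded and Lipschitz. If $z$ is real, assume also
that $F$ vanishes whenever some $y_j$ lies in a fixed neighborhood of $z$. Then each
$\xi_jF$ is bounded and Lipschitz. The density of $\mu$ vanishes on
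$\partial\Sigma_N$ and has Gaussian decay, so
$\sum_j\int_{\Sigma_N}\partial_j(\xi_jFe^{-N\cH})\,\rd\by=0$. Using
$\partial_j\xi_j=-\xi_j^2$, we get the loop equation
\[
 \frac{\beta N^2}2\,\E^\mu\big[F\,(m^2+zm+1)\big]
 =\E^\mu\sum_j\Big[\Big(\frac\beta2-1\Big)F\xi_j^2+\xi_j\partial_jF\Big].
\]
Since $\beta\ge1$, it implies
\begin{equation}\label{loop}
 \big|\E^\mu\big[F\,(m^2+zm+1)\big]\big|
 \le\frac1{N^2}\,\E^\mu\sum_j\Big[|F||\xi_j|^2+2|\xi_j||\partial_jF|\Big].
\end{equation}

\begin{proof}[Proof of \eqref{hole}]
Take $z=E\in[-2,2]$ real. Then $m$ is real, and therefore $m^2+Em+1\ge1-E^2/4$. Let
\[
 d:=\min_j|y_j-E|,\qquad F:=\min\big\{1,\,(2d/\eta-1)_+\big\}.
\]
Thus $F=0$ for $d\le\eta/2$ and $F=1$ for $d\ge\eta$. Almost everywhere $d$ depends
locally on a single coordinate, so $\sum_j|\xi_j||\partial_jF|\le4/\eta^2$. By
\eqref{loop},
\[
 \Big(1-\frac{E^2}4\Big)\mu(d\ge\eta)
 \le\frac1{N^2}\,\E^\mu\sum_j\frac{{\bf 1}(|y_j-E|\ge\eta/2)}{(y_j-E)^2}
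 +\frac8{(N\eta)^2}.
\]
Each summand has integral $4/\eta$ over $E\in\R$. Hence, for $N\eta\ge1$,
\[
 \E^\mu\int_{H_\eta}\Big(1-\frac{E^2}4\Big)\rd E\le\frac{36}{N\eta}.
\]
For $0<\delta\le1$ the integrand is at least $\delta/2$ on $|E|\le2-\delta$, so
$\E^\mu|H_\eta|\le2\delta+72/(\delta N\eta)$. Take $\delta=(N\eta)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{cluster}]
Take $z=E+iL/N$ and $F:=m^{q-2}\,\overline m^{\,q}$ with an integer $q\ge2$. Then
\[
 |\xi_j|\le N,\qquad
 \frac1{N^2}\sum_j|\xi_j|^2=\frac{{\rm Im}\,m}L\le|m|,\qquad
 |\partial_jF|\le\frac{2q}N\,|m|^{2q-3}|\xi_j|^2 .
\]
Since $Fm^2=|m|^{2q}$ and $|z|\le2+L$, inequality \eqref{loop} gives
\[
 \E^\mu|m|^{2q}\le(3+L)\,\E^\mu|m|^{2q-1}+(1+4q)\,\E^\mu|m|^{2q-2}.
\]
All these moments are finite, so H\"older's inequality yields
$\E^\mu|m|^{2q}\le C_{q,L}$. Every point in $[E-L/N,E+L/N]$ contributes at least
$1/(2L)$ to ${\rm Im}\,m$. Thus $\cN_{[E-L/N,\,E+L/N]}\le2L|m|$, and \eqref{cluster}
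follows on taking $2q\ge k$.
\end{proof}

\end{document}
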